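# The limit theory of the Gilbert graph from two terms of the Mayer expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reitzner, Schulte and Thäle proved multivariate Gaussian, stable and compound Poisson limit theorems for sums of powers of edge lengths in the Gilbert graph. We derive all of them, and the accompanying Berry–Esseen bound, from one elementary estimate for a characteristic function. The argument uses no Malliavin calculus, Stein's method, diagram formula or Poisson approximation theorem. It also settles the critical case that they left open and extends the range of their Berry–Esseen bound.

## 1. Introduction

Let $W\subset\mathbb R^d$ be a compact set of volume $V>0$ whose boundary has measure zero, for example a convex body. Let $\eta_t$ be a Poisson process of intensity $t$ on $W$, and let $\delta=\delta_t>0$ tend to $0$ as $t\to\infty$. The Gilbert graph joins distinct points of $\eta_t$ at distance at most $\delta$. For $\tau\in\mathbb R$ put
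$$L_\tau=\sum_{\text{edges }\{x,y\}}\|x-y\|^\tau .$$

### Previous work

The main result of Reitzner, Schulte and Thäle [RST, Section 5] is the distributional limit theory of $L_\tau$ for all real $\tau$. Earlier normal and Poisson limits for short interpoint distances are in [SB, JJ, P].

The proof in [RST] has two branches.

- The Gaussian limits use truncation, the Malliavin–Stein bounds of [PZ, S], and estimates of integrals indexed by connected multigraphs with four edges. A Berry–Esseen bound is obtained for $\tau>-d/4$.
- The stable and compound Poisson limits use the Poisson process approximation theorems of [ST, DST]. The stable case needs a further truncation and a double limit.

Trauthwein [T1, T2] treated $\tau>-d/2$ without truncation, using second-order $p$-Poincaré inequalities, which also rest on the Malliavin–Stein method. For $-d/2<\tau\le -d/4$ her rate is $\min(t,t^2\delta^d)^{-1+1/p}$, for any $1<p<d/(2|\tau|)$.

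The critical case between Gaussian and stable behaviour is left open in [RST, Remark 5.7], because the joint law of the two contributions is not identified there. A related independence result, for Gaussian and Poisson limits, is in [BP].

### Results

Let $\kappa$ be the volume of the unit ball, and put
$$\beta=\kappa V/2,\qquad N=tV,\qquad n=\beta t^2\delta^d .$$
Thus $N$ is the mean number of vertices, and $n$ is asymptotically the mean number of edges. For measurable $\phi:(0,\infty)\to\mathbb R$ write
$$S(\phi)=\sum_{\text{edges }\{x,y\}}\phi\big(\beta t^2\|x-y\|^d\big).$$
With $\ell_\tau(u)=(u/\beta)^{\tau/d}$ and $k_\tau=t^{-2\tau/d}\ell_\tau$, we have $L_\tau=S(k_\tau)$.

**Scaling and centring.** Define
$$A_\tau=\begin{cases}t\delta^{\tau+d/2},&\tau>-d/2,\\ t\sqrt{\ln(t^{2/d}\delta)},&\tau=-d/2,\\ t^{-2\tau/d},&\tau<-d/2,\end{cases}\qquad B_\tau=t^{3/2}\delta^{\tau+d},\qquad \varrho_\tau=\max(A_\tau,B_\tau).$$
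Let $\theta_\tau$ be $0$, $1$ or $\infty$ according as $\tau>-d$, $\tau=-d$ or $\tau<-d$. The centring, as in [RST], is
$$M_\tau=\mathbb E\,S(k_\tau\mathbf 1_{u\ge\theta_\tau}).$$
In particular, $M_\tau=\mathbb EL_\tau$ for $\tau>-d$, and $M_\tau=0$ for $\tau<-d$.

**Limit variables.** Take three independent objects:

- a standard normal variable $G$;
- a unit-intensity Poisson process $\zeta$ on $(0,\infty)$;
- a centred Gaussian family $(X_\tau)_{\tau\ge-d/2}$ with covariance
$$\Gamma(\tau,\tau')=\begin{cases}d\beta/(\tau+\tau'+d),&\tau,\tau'>-d/2,\\ d\beta,&\tau=\tau'=-d/2,\\ 0,&\text{otherwise.}\end{cases}$$

For $\tau<-d/2$, let
$$X_\tau=\lim_{R\to\infty}\Big(\sum_{u\in\zeta,\ u\le R}\ell_\tau(u)-\int_0^R\mathbf 1_{u\ge\theta_\tau}\ell_\tau(u)\,du\Big).$$
These are the $(d/|\tau|)$-stable variables $Z^{(\tau)}$ of [RST]. The limit exists almost surely by martingale convergence, since $\ell_\tau\in L^2[1,\infty)$ and $(\mathbf 1_{u\ge\theta_\tau}-\mathbf 1_{u\ge1})\ell_\tau$ is integrable.

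Finally, put $c_\tau=d\kappa\sqrt V/(\tau+d)$ for $\tau>-d$, and $c_\tau=0$ otherwise. All limits below may be taken along any sequence $t\to\infty$.

**Theorem 1 (Gaussian, stable and mixed limits).** *Suppose $n\to\infty$. Let $T\subset\mathbb R$ be finite, and suppose $A_\tau/\varrho_\tau\to a_\tau$ and $B_\tau/\varrho_\tau\to b_\tau$ for $\tau\in T$. Then*
$$\Big(\frac{L_\tau-M_\tau}{\varrho_\tau}\Big)_{\tau\in T}\ \xrightarrow{d}\ \big(a_\tau X_\tau+b_\tau c_\tau G\big)_{\tau\in T}.$$

**Theorem 2 (Poisson limits).** *Suppose $n\to n_\infty\in[0,\infty]$. Let $\phi_1,\dots,\phi_m$ be real measurable functions on $(0,\infty)$, with bounded support if $n_\infty=\infty$. Then*
$$\big(S(\phi_j)\big)_{j\le m}\ \xrightarrow{d}\ \Big(\sum_{u\in\zeta,\ u\le n_\infty}\phi_j(u)\Big)_{j\le m}.$$

Let $\omega$ be the volume fraction of points $x\in W$ with $B(x,\delta)\not\subset W$. Since $\partial W$ has measure zero, $\omega\to0$.

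**Theorem 3 (Berry–Esseen bound).** *Let $\tau>-d/2$ and $\omega\le1/2$. With $C$ depending only on $\tau/d$,*
$$\sup_x\Big|\mathbb P\Big(\frac{L_\tau-\mathbb EL_\tau}{\sqrt{\operatorname{Var}L_\tau}}\le x\Big)-\mathbb P(G\le x)\Big|\le C\big(N^{-1/2}+\mathcal R_\tau(n)\big),$$
*where*
$$\mathcal R_\tau(n)=\begin{cases}n^{-1/2},&\tau>-d/3,\\ n^{-1/2}\ln(2+n),&\tau=-d/3,\\ n^{1+d/(2\tau)},&-d/2<\tau<-d/3.\end{cases}$$

### What is new

These statements contain all the distributional limit theorems of [RST], as Section 6 verifies. The main contribution is the proof. Both branches described above are replaced by Lemma 4, which has no moment assumptions. What remains is Taylor's formula and integration of powers of one variable.

The outside tools are the Campbell and Mecke formulas, Lévy's continuity theorem and, for Theorem 3 only, Esseen's smoothing inequality.

To my knowledge, two consequences are also new.

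- Theorem 1 covers the critical case, where the limit is a sum of *independent* stable and Gaussian variables. It also covers vectors with coordinates of different types.
- Theorem 3 extends the rate of [RST] from $\tau>-d/4$ to $\tau>-d/3$. It improves the rate quoted above throughout $-d/2<\tau\le-d/4$.

The concentration inequalities of [RST, Section 6] are a separate topic and are not treated here.

## 2. The characteristic function of a sum over pairs

We regard the characteristic function as the partition function of a gas with an imaginary pair potential. After normalisation, the total interaction felt by one particle is $O(N^{-1/2})$, even when the graph is dense. Two terms of the Mayer expansion therefore suffice.

That expansion is classical [Ru, Chapter 4]; see [J] for its relation to Poisson double integrals. We do not need the series itself. The ratio identity (3) and the continuity argument below are adapted from work of Michelen and Perkins [MP] on repulsive gases, which has a precursor in Meeron [Me]. We prove everything we use.

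**Lemma 4.** *Let $\eta$ be a Poisson process whose intensity measure $\mu$ has total mass $N<\infty$. Let $f$ be real, symmetric and measurable, and let $U=\sum f(x,y)$, summed over unordered pairs of distinct points of $\eta$. Put*
$$h=e^{if}-1,\qquad H(x)=\int h(x,y)\,\mu(dy).$$
*Suppose $\int|h(x,y)|\,\mu(dy)\le\varepsilon\le1/4$ for all $x$. Then, with an absolute implied constant,*
$$\mathbb Ee^{iU}=\exp\Big(\frac12\int H\,d\mu+\frac12\int H^2\,d\mu+O\Big(N\varepsilon^3+\varepsilon\iint|h|^2\,d\mu^2\Big)\Big).$$

*Proof.* Write $g=e^{if}$, $g_x=g(x,\cdot)$ and $h_x=h(x,\cdot)$. For complex measurable $w$ with $\|w\|=\sup|w|\le1$, define
$$Z(w)=\sum_{k\ge0}\frac1{k!}\int\prod_{j\le k}w(x_j)\prod_{j<l\le k}g(x_j,x_l)\,d\mu^k .$$
Then $Z(0)=1$ and $|Z(w)|\le e^N$. By the definition of a Poisson process, $Z(1)=e^N\,\mathbb Ee^{iU}$.

Differentiate term by term along a segment $w_s=(1-s)w_0+sw_1$. By symmetry, the $k$th term gives $k$ equal integrals. Call the differentiated variable $y$ and absorb the factors $g(y,x_j)$ into the weights. This gives
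$$\frac d{ds}Z(w_s)=\int(w_1-w_0)(y)\,Z(w_sg_y)\,\mu(dy).\tag{1}$$
In particular, $Z$ is $Ne^N$-Lipschitz.

**Step 1: the ratio $K_w(x)=Z(wg_x)/Z(w)$ is defined and bounded by 2.** For $0\le r\le1$ let
$$m(r)=\inf_{\|w\|\le1,\ x}\big(2|Z(rw)|-|Z(rwg_x)|\big).$$
This function is continuous, being an infimum of uniformly Lipschitz functions, and $m(0)=1$.

Suppose $m(r)>0$. Then $Z(w)\ne0$ and $|K_w|\le2$ whenever $\|w\|\le r$. For $w_0,w_1$ in this ball, (1) is a scalar linear differential equation, and so
$$Z(w_1)=Z(w_0)\exp\int_0^1\!\!\int(w_1-w_0)(y)\,K_{w_s}(y)\,\mu(dy)\,ds.\tag{2}$$
Taking $(w_0,w_1)=(0,w)$ gives $|Z(w)|\ge e^{-2N}$. Taking $(w_0,w_1)=(w,wg_x)$ gives
$$K_w(x)=\exp\int_0^1\!\!\int w(y)\,h(x,y)\,K_{w(1+sh_x)}(y)\,\mu(dy)\,ds.\tag{3}$$
Hence $|K_w|\le e^{2\varepsilon}\le\sqrt e$.

Thus $m(r)>0$ implies $m(r)\ge(2-\sqrt e)e^{-2N}$. By continuity, $m$ never reaches zero. Therefore $|K_w|\le2$, (2) and (3) hold on the whole unit ball.

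**Step 2: substitute (3) into itself twice.** The exponent in (3) has modulus at most $2\varepsilon$. So $K_w(x)=1+O(\varepsilon)$, uniformly in $w$ and $x$. Inserting this into (3) gives
$$K_w(y)=1+\int w(z)h(y,z)\,\mu(dz)+O(\varepsilon^2).$$
Insert this again into (3), now with $w$ equal to a constant $r\in[0,1]$. The exponent becomes $rH(x)+r^2J(x)+O(\varepsilon^3)$, where
$$J(x)=\iint h(x,y)h(y,z)\big(1+\tfrac12h(x,z)\big)\,\mu(dy)\mu(dz)=O(\varepsilon^2).$$
Consequently $K_r=1+rH+r^2(J+H^2/2)+O(\varepsilon^3)$. By (2) with $(w_0,w_1)=(0,1)$,
$$\mathbb Ee^{iU}=\exp\int_0^1\!\!\int(K_r-1)\,d\mu\,dr=\exp\Big(\int\Big(\frac H2+\frac J3+\frac{H^2}6\Big)d\mu+O(N\varepsilon^3)\Big).$$
Finally,
$$\int J\,d\mu=\int H^2\,d\mu+\frac12\iiint h(x,y)h(x,z)h(y,z)\,d\mu^3 .$$
Since $|h(x,y)h(x,z)|\le\frac12\big(|h(x,y)|^2+|h(x,z)|^2\big)$, the triple integral has modulus at most $\varepsilon\iint|h|^2\,d\mu^2$. ∎

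## 3. Reduction to one variable

From now on $\mu$ is $t$ times Lebesgue measure on $W$. For a function $\psi$ on $(0,\infty)$ put
$$\psi^*(x,y)=\psi(\beta t^2\|x-y\|^d)\,\mathbf 1_{0<\|x-y\|\le\delta}.$$
Let $p(x,u)$ be the fraction of the sphere $\{y:\beta t^2\|x-y\|^d=u\}$ that lies in $W$. Let $p(u)$ be its average over $x\in W$.

For $\psi$ integrable on $(0,n]$, polar coordinates give
$$\int\psi^*(x,y)\,\mu(dy)=\frac2N\int_0^n\psi(u)p(x,u)\,du,\qquad \frac12\iint\psi^*\,d\mu^2=\int_0^n\psi p.\tag{4}$$
By the Mecke formula, $\mathbb ES(\psi)=\int_0^n\psi p$.

Outside a fraction $\omega$ of the points $x\in W$, we have $p(x,u)=1$ for all $u\le n$. In particular, $1-\omega\le p(u)\le1$ on $(0,n]$.

**Corollary 5.** *Let $\phi_t$ be real measurable functions and put $\psi_t=e^{i\phi_t}-1$. If $\int_0^n|\psi_t|^2=O(1)$ and $\int_0^n|\psi_t|=O(\sqrt N)$, then*
$$\mathbb Ee^{iS(\phi_t)}=\exp\Big(\int_0^n\psi_t\,p+\frac2N\Big(\int_0^n\psi_t\Big)^2+o(1)\Big).\tag{5}$$

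*Proof.* Apply Lemma 4 to $f=\phi_t^*$, so that $h=\psi_t^*$. By (4) we may take
$$\varepsilon=\frac2N\int_0^n|\psi_t|=O(N^{-1/2}),$$
and the error in the lemma is then $O(N^{-1/2})$. Again by (4),
$$\frac12\int H\,d\mu=\int_0^n\psi_tp,\qquad \frac12\int H^2\,d\mu=\frac2N\Big(\int_0^n\psi_t\Big)^2+O(\omega N\varepsilon^2).$$
The last error is $O(\omega)=o(1)$. ∎

The first term in (5) is what a Poisson process of edge lengths would give. The second produces the extra Gaussian variable $G$.

**Proof of Theorem 2.** Let $\phi$ be a real linear combination of the $\phi_j$. Then $\psi=e^{i\phi}-1$ is bounded and $\int_0^n|\psi|=O(1)$. Hence (5) gives
$$\mathbb Ee^{iS(\phi)}\to\exp\int_0^{n_\infty}(e^{i\phi}-1).$$
By Campbell's formula, the limit equals $\mathbb E\exp\big(i\sum_{u\in\zeta,\,u\le n_\infty}\phi(u)\big)$. Lévy's continuity theorem finishes the proof. ∎

## 4. Proof of Theorem 1

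**Integrals of powers.** Put $q_\tau=k_\tau/A_\tau$. Explicitly,
$$q_\tau=\begin{cases}(n/\beta)^{-\tau/d-1/2}\,\ell_\tau,&\tau>-d/2,\\ \big(d^{-1}\ln(n/\beta)\big)^{-1/2}\,\ell_\tau,&\tau=-d/2,\\ \ell_\tau,&\tau<-d/2.\end{cases}$$
We need three facts.

1. For $\tau\ge-d/2$, we have $q_\tau\to0$ pointwise, in $L^1(0,1)$, and uniformly on $[1,n]$. Indeed, $q_\tau(u)=q_\tau(1)u^{\tau/d}$ is monotone, and both $q_\tau(1)$ and $q_\tau(n)$ tend to zero.

2. For $\tau,\tau'\ge-d/2$, we have $\int_1^nq_\tau q_{\tau'}\to\Gamma(\tau,\tau')$. Indeed, $\int_1^n\ell_\tau\ell_{\tau'}=\beta\ln n$ if $\tau=\tau'=-d/2$. Otherwise,
$$\int_1^n\ell_\tau\ell_{\tau'}\sim\frac{d\beta}{\tau+\tau'+d}\,(n/\beta)^{1+(\tau+\tau')/d}.$$

3. For every $\tau\in T$, we have $\frac2{\sqrt N}\int_1^nk_\tau/\varrho_\tau\to b_\tau c_\tau$. For $\tau>-d$ this follows from
$$\int_1^nk_\tau\sim\frac{d}{\tau+d}\,n\delta^\tau=\tfrac12\sqrt N\,c_\tau B_\tau .$$
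For $\tau\le-d$, use $\int_1^nk_\tau/\varrho_\tau\le\int_1^n\ell_\tau=O(\ln n)=o(\sqrt N)$.

**A linear combination.** Fix real numbers $(s_\tau)_{\tau\in T}$ and let $T_-=\{\tau\in T:\tau<-d/2\}$. Set
$$\phi_t=\sum_{\tau\in T}s_\tau\frac{k_\tau}{\varrho_\tau}=\sum_{\tau\in T}s_\tau\frac{A_\tau}{\varrho_\tau}q_\tau,\qquad \phi=\sum_{\tau\in T_-}s_\tau a_\tau\ell_\tau,\qquad\gamma_t=\phi_t-\phi .$$
For $\tau\in T_-$, the function $\ell_\tau$ is bounded and square integrable on $[1,\infty)$. Facts 1 and 2 therefore show that $\gamma_t\to0$ pointwise and uniformly on $[1,n]$, and that
$$\int_1^n\gamma_t^2\to v_1:=\operatorname{Var}\sum_{\tau\in T\setminus T_-}s_\tau a_\tau X_\tau .$$
In particular, $\int_1^n\phi_t^2=O(1)$. Fact 3 gives $\int_1^n|\phi_t|=O(\sqrt N)$ and
$$\frac4N\Big(\int_1^n\phi_t\Big)^2\to v_2:=\Big(\sum_{\tau\in T}s_\tau b_\tau c_\tau\Big)^2 .$$
Since $|e^{i\phi_t}-1|\le\min(2,|\phi_t|)$, Corollary 5 applies.

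**Taylor expansion.** Put
$$\chi_t=e^{i\phi_t}-1-i\phi_t\mathbf 1_{u\ge1},\qquad \chi=e^{i\phi}-1-i\phi\mathbf 1_{u\ge1}.$$
Then $\int_0^n|\chi_t|\le2+\frac12\int_1^n\phi_t^2=O(1)$, and likewise $\chi\in L^1(0,\infty)$. It follows that
$$\int_0^n\chi_tp=\int_0^n\chi_t+O(\omega),\qquad \int_0^n\psi_t=i\int_1^n\phi_t+O(1).$$
So (5) becomes
$$\mathbb E\exp\Big(iS(\phi_t)-i\int_1^n\phi_tp\Big)=\exp\Big(\int_0^n\chi_t-\frac{v_2}2+o(1)\Big).\tag{6}$$

On $(0,1)$ we have $\chi_t\to\chi$ boundedly. On $[1,n]$ we have the identity
$$\chi_t=\chi+(e^{i\gamma_t}-1-i\gamma_t)+(e^{i\phi}-1)(e^{i\gamma_t}-1).$$
The integral of the second term tends to $-v_1/2$, because $\gamma_t\to0$ uniformly. For $1\le R\le n$, the integral of the third term has modulus at most
$$\int_1^n|\phi\gamma_t|\le\sup_{[1,n]}|\gamma_t|\int_1^R|\phi|+\Big(\int_R^\infty\phi^2\Big)^{1/2}\Big(\int_1^n\gamma_t^2\Big)^{1/2}.$$
Letting $t\to\infty$ and then $R\to\infty$ shows that it tends to zero. Thus the right side of (6) converges to
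$$\exp\Big(\int_0^\infty\chi-\frac{v_1}2-\frac{v_2}2\Big).\tag{7}$$

**Centring.** We have
$$\sum_{\tau\in T}s_\tau\frac{L_\tau-M_\tau}{\varrho_\tau}=S(\phi_t)-\int_1^n\phi_tp-D_t,\tag{8}$$
where
$$D_t=\sum_{\tau\in T}s_\tau\frac{A_\tau}{\varrho_\tau}\int_0^n(\mathbf 1_{u\ge\theta_\tau}-\mathbf 1_{u\ge1})\,q_\tau p .$$
By Fact 1 and dominated convergence,
$$D_t\to D:=\sum_{\tau\in T_-}s_\tau a_\tau\int_0^\infty(\mathbf 1_{u\ge\theta_\tau}-\mathbf 1_{u\ge1})\,\ell_\tau .$$
On the other hand, the definition of the stable variables gives
$$Y:=\sum_{\tau\in T_-}s_\tau a_\tau X_\tau=\lim_{R\to\infty}\Big(\sum_{u\in\zeta,\ u\le R}\phi(u)-\int_1^R\phi\Big)-D .$$
By Campbell's formula, $\mathbb Ee^{iY}=\exp\big(\int_0^\infty\chi-iD\big)$. Combining this with (6)–(8),
$$\mathbb E\exp\Big(i\sum_{\tau\in T}s_\tau\frac{L_\tau-M_\tau}{\varrho_\tau}\Big)\to\mathbb Ee^{iY}\,e^{-v_1/2}\,e^{-v_2/2}.$$
By independence, the right side is the characteristic function of $(a_\tau X_\tau+b_\tau c_\tau G)_{\tau\in T}$ at $(s_\tau)$. Lévy's continuity theorem completes the proof. ∎

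## 5. Proof of Theorem 3

Let $\phi\ge0$ be square integrable on $(0,n]$, and put $F(x)=\int\phi^*(x,y)\,\mu(dy)$. Expand $S(\phi)^2$ according to whether two edges share two, one or no endpoints. The Mecke formula gives
$$\operatorname{Var}S(\phi)=\int_0^n\phi^2p+\int F^2\,d\mu .\tag{9}$$
By (4),
$$(1-\omega)Q(\phi)\le\operatorname{Var}S(\phi)\le Q(\phi),\qquad Q(\phi):=\int_0^n\phi^2+\frac4N\Big(\int_0^n\phi\Big)^2 .\tag{10}$$

Now take $\phi=k_\tau/\sqrt{\operatorname{Var}L_\tau}$. Then (9) equals $1$, and $Q(\phi)\le2$. By (4),
$$F(x)\le\sqrt{2/N},\qquad \int\phi^*(x,y)^2\,\mu(dy)\le4/N .$$
Put
$$Y=S(\phi)-\mathbb ES(\phi),\qquad \Delta=N^{-1/2}+\int_0^n\min(\phi^2,\phi^3).$$

Apply Lemma 4 to $f=s\phi^*$ with $\varepsilon=|s|\sqrt{2/N}$, assuming $\varepsilon\le1/4$. Since $\iint|h|^2\,d\mu^2\le2s^2$, the error in the lemma is $O(|s|^3N^{-1/2})$.

We have $|H-isF|\le2s^2/N$ and $|H+isF|\le2\varepsilon$. Therefore
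$$\frac12\int H^2\,d\mu=-\frac{s^2}2\int F^2\,d\mu+O(|s|^3N^{-1/2}).$$
The inequality $|e^{ix}-1-ix+x^2/2|\le\min(x^2,|x|^3)$ gives
$$\frac12\int H\,d\mu=\int_0^n(e^{is\phi}-1)p=is\,\mathbb ES(\phi)-\frac{s^2}2\int_0^n\phi^2p+O\big((s^2+|s|^3)\Delta\big).$$
Adding these and using (9),
$$\mathbb Ee^{isY}=\exp\Big(-\frac{s^2}2+O\big((s^2+|s|^3)\Delta\big)\Big).\tag{11}$$

Choose a small absolute constant $c>0$ such that, whenever $\Delta\le c$ and $|s|\le c/\Delta$, we have $\varepsilon\le1/4$ and the error in (11) has modulus at most $s^2/4$. In this range,
$$|\mathbb Ee^{isY}-e^{-s^2/2}|=O\big(\Delta(s^2+|s|^3)e^{-s^2/4}\big).$$
Esseen's smoothing inequality [F, Section XVI.3] states that, for a centred variable $Y$ and any $\Lambda>0$,
$$\sup_x|\mathbb P(Y\le x)-\mathbb P(G\le x)|\le\frac1\pi\int_{-\Lambda}^{\Lambda}\frac{|\mathbb Ee^{isY}-e^{-s^2/2}|}{|s|}\,ds+\frac4\Lambda .$$
With $\Lambda=c/\Delta$, the right side is $O(\Delta)$. If $\Delta>c$, the bound $O(\Delta)$ is trivial.

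It remains to estimate $\Delta$. We may assume $n\ge1$, since otherwise $\mathcal R_\tau(n)\ge\ln2$ and the theorem is trivial. Put $\alpha=\tau/d$. The function $\phi$ is a multiple of $u^\alpha$ and $\int_0^n\phi^2\le2$, so
$$\phi(nv)\le\sqrt{4\alpha+2}\;n^{-1/2}v^\alpha .$$
Hence
$$\int_0^n\min(\phi^2,\phi^3)\le C_\alpha\int_0^1\min\big(v^{2\alpha},n^{-1/2}v^{3\alpha}\big)\,dv\le C'_\alpha\,\mathcal R_\tau(n).$$
For the last inequality, use the second term of the minimum if $\alpha>-1/3$. Otherwise split the integral at $v=n^{1/(2\alpha)}$. ∎

## 6. The statements of [RST]

The regime hypothesis in Theorem 1 says that $\lambda_\tau=\lim(B_\tau/A_\tau)^2$ exists in $[0,\infty]$. Then
$$a_\tau=\min(1,\lambda_\tau^{-1/2}),\qquad b_\tau=\min(1,\lambda_\tau^{1/2}).$$
With $z=t^2\delta^d\to\infty$,
$$\Big(\frac{B_\tau}{A_\tau}\Big)^2=\begin{cases}t\delta^d=z/t,&\tau>-d/2,\\ t\delta^d/\ln(t^{2/d}\delta)=d\cdot z/(t\ln z),&\tau=-d/2,\\ t^{3+4\tau/d}\delta^{2(d+\tau)}=z^{2+2\tau/d}/t,&\tau<-d/2.\end{cases}$$
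These are exactly the quantities that define the regimes in [RST]. The second forms show that, on a finite set of exponents, the ratio is eventually nondecreasing in $\tau$.

**Multivariate central limit theorem [RST, Theorem 5.2].** If all exponents are at least $-d/2$, the limit in Theorem 1 is Gaussian with covariance
$$a_\tau a_{\tau'}\Gamma(\tau,\tau')+b_\tau b_{\tau'}\frac{d^2\kappa^2V}{(\tau+d)(\tau'+d)}.$$
This is the matrix listed case by case in [RST, Theorem 3.5(a)].

If the smallest exponent lies in $(-d,-d/2)$ and has $\lambda_\tau=\infty$, then all exponents have $\lambda_\tau=\infty$. So $\varrho_\tau=B_\tau$ eventually, and the limit is $(c_\tau G)_{\tau\in T}$. Its covariance is that of [RST, Theorem 3.5(b)].

**Univariate central limit theorem [RST, Theorem 5.1].** Part (c) is the case just treated. For $\tau\ge-d/2$, every sequence $t\to\infty$ has a subsequence along which $\lambda_\tau$ exists, and $\max(a_\tau,b_\tau)=1$. Hence, assuming only $n\to\infty$,
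$$\frac{L_\tau-\mathbb EL_\tau}{\sqrt{\Gamma(\tau,\tau)A_\tau^2+c_\tau^2B_\tau^2}}\xrightarrow{d}G .$$
For $\tau=-d/2$ this is part (b). For $\tau>-d/2$, the expression under the root equals $Q(k_\tau)$, which is asymptotic to $\operatorname{Var}L_\tau$ by (10). This is part (a).

**Rate of convergence [RST, Theorem 5.3].** For $\tau>-d/3$ and large $t$, Theorem 3 gives the bound
$$C\,t^{-1/2}\max\{1,(t\delta^d)^{-1/2}\}.$$
Enlarging $C$ makes it valid for all $t\ge1$.

**Stable limits [RST, Theorem 5.5].** If the largest exponent is below $-d/2$ and has $\lambda_\tau=0$, then all exponents have $\lambda_\tau=0$. So $\varrho_\tau=t^{-2\tau/d}$ eventually, and the limit is $(X_\tau)_{\tau\in T}$.

**Compound Poisson and point process limits [RST, Theorems 5.8, 4.3 and 4.1].** Suppose $t^2\delta^d\to c<\infty$, and take $\phi_j=\ell_{\tau_j}$ in Theorem 2. Then $S(\phi_j)=t^{2\tau_j/d}L_{\tau_j}$. The points $u/\beta$, for $u\in\zeta\cap(0,\beta c]$, are a Poisson$(\beta c)$ number of independent uniform points of $[0,c]$. This is their Theorem 5.8.

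Taking $\phi_j=\ell_{\tau_j}\mathbf 1_{u\le\beta a^d}$ gives their Theorem 4.3. For $\tau\ne0$, composing a compactly supported continuous test function with $\ell_\tau$ gives the point process convergence of their Theorem 4.1. Here the state space is $[0,\infty)$ for $\tau>0$ and $(0,\infty)$ for $\tau<0$.

**The critical case [RST, Remark 5.7].** Let $-d<\tau<-d/2$, and suppose $t^{3+4\tau/d}\delta^{2(d+\tau)}\to c\in(0,\infty)$. This forces $n\to\infty$. Multiplying the conclusion of Theorem 1 by $\varrho_\tau/A_\tau\to1/a_\tau$ gives
$$t^{2\tau/d}\,(L_\tau-\mathbb EL_\tau)\ \xrightarrow{d}\ X_\tau+\frac{d\kappa\sqrt{cV}}{\tau+d}\,G ,$$
where the stable variable $X_\tau$ and the standard normal variable $G$ are independent.

## References

[BP] S. Bourguin, G. Peccati, *Portmanteau inequalities on the Poisson space: mixed regimes and multidimensional clustering*, Electron. J. Probab. 19 (2014), no. 66.

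[DST] L. Decreusefond, M. Schulte, C. Thäle, *Functional Poisson approximation in Kantorovich–Rubinstein distance with applications to U-statistics and stochastic geometry*, Ann. Probab. 44 (2016), 2147–2197.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[J] S. Jansen, *Cluster expansions for Gibbs point processes*, Adv. Appl. Probab. 51 (2019).

[JJ] S. R. Jammalamadaka, S. Janson, *Limit theorems for a triangular scheme of U-statistics with applications to inter-point distances*, Ann. Probab. 14 (1986), 1347–1358.

[Me] E. Meeron, *Bounds, successive approximations, and thermodynamic limits for distribution functions, and the question of phase transitions for classical systems with non-negative interactions*, Phys. Rev. Lett. 25 (1970).

[MP] M. Michelen, W. Perkins, *Analyticity for classical gasses via recursion*, arXiv:2008.00972.

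[P] M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.

[PZ] G. Peccati, C. Zheng, *Multi-dimensional Gaussian fluctuations on the Poisson space*, Electron. J. Probab. 15 (2010), 1487–1527.

[RST] M. Reitzner, M. Schulte, C. Thäle, *Limit theory for the Gilbert graph*, arXiv:1312.4861.

[Ru] D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969.

[S] M. Schulte, *Normal approximation of Poisson functionals in Kolmogorov distance*, J. Theoret. Probab. 29 (2016), 96–117.

[SB] B. Silverman, T. Brown, *Short distances, flat triangles and Poisson limits*, J. Appl. Probab. 15 (1978).

[ST] M. Schulte, C. Thäle, *The scaling limit of Poisson-driven order statistics with applications in geometric probability*, Stochastic Process. Appl. 122 (2012), 4096–4120.

[T1] T. Trauthwein, *Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincaré inequalities*, arXiv:2212.03782.

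[T2] T. Trauthwein, *Multivariate second-order $p$-Poincaré inequalities*, arXiv:2409.02843.
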